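# A short proof of the chiral Peter–Weyl theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Zhu proved that $\bigoplus_\lambda V_{\lambda,k}\otimes V_{\lambda^*,\bar k}$, at dual irrational levels, is a vertex operator algebra isomorphic to the algebra of chiral differential operators on the group. We give a short algebraic proof of both statements. The algebra is constructed as a quotient of a universal affine vertex algebra, so that locality and the two commuting affine actions hold by construction. What remains is one identity in degree one and the usual Casimir argument.

## 1. Introduction

Let $G$ be a connected, simply connected, simple complex group with Lie algebra $\mathfrak g$, normalized invariant form $(\,,)$, dual Coxeter number $h^\vee$ and set of dominant weights $P^+$. Let $A=\mathcal O(G)$. Fix $\varkappa\in\mathbb C\setminus\mathbb Q$ and put
$$k=\varkappa-h^\vee,\qquad \bar k=-\varkappa-h^\vee,\qquad 
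\mathbb V=\bigoplus_{\lambda\in P^+}V_{\lambda,k}\otimes V_{\lambda^*,\bar k}.$$
Here $V_{\lambda,k}$ is the Weyl module of level $k$ induced from the simple $\mathfrak g$-module $V_\lambda$, and $V_{\lambda^*}=V_\lambda^*$. We prove the two main theorems of [Z].

**Theorem 1.** *The space $\mathbb V$ is a vertex operator algebra of rank $2\dim\mathfrak g$. Its degree zero part is the algebra $A$, its subalgebra $V_{0,k}\otimes V_{0,\bar k}$ induces the given action of $\hat{\mathfrak g}\oplus\hat{\mathfrak g}$, and its conformal vector is the sum of the two Sugawara vectors.*

**Theorem 2.** *Let $D=U\mathcal A_{\mathfrak g,k}$ be the enveloping algebra of the vertex algebroid of $G$ at level $k$. Then $D\cong\mathbb V$ as $\hat{\mathfrak g}\oplus\hat{\mathfrak g}$-modules and as vertex operator algebras.*

### Previous proofs

Frenkel and Styrkas [FS] treated $\mathfrak{sl}_2$ by free fields. For general $\mathfrak g$ I know of three approaches.

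1. Zhu [Z] constructs the vertex operators from intertwining operators and proves locality with the Knizhnik–Zamolodchikov equations. Theorem 2 is proved there using the right currents of [AG, GMS2], a PBW theorem for $D$, an explicit Virasoro vector and a nondegenerate invariant form.

2. Theorem 1 follows from the construction of commutative algebras in braided tensor categories (Creutzig–Kanade–McRae [CKM], Moriwaki [M]). This requires the vertex tensor structure on Kazhdan–Lusztig categories and a braid-reversing equivalence between dual levels.

3. The shortest previous route starts from $D$, as constructed by Arkhipov–Gaitsgory [AG] and Gorbounov–Malikov–Schechtman [GMS1, GMS2]. One lifts the right-invariant vector fields to $D$, and proves that the lifts commute with the left currents and form an affine algebra of level $\bar k$ ([AG]; [GMS2, Theorem 2.5]). One then decomposes $D$. This can be done by comparing characters, as remarked in [Z], or by excluding singular vectors, as Cheung does in the smooth setting [C, Proposition 3.15]. See Simon [S] for a recent treatment of reductive groups.

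### What is new

The theorems are Zhu's; the contribution here is the proof. We put *both* current algebras among the generators and take the smallest quotient whose degree zero part is $A$. We then show that the Sugawara operator $L_{-1}$ is the translation operator of this quotient. This takes three lines, and its only input is that the left and right Casimir operators agree on $A$.

In this way Theorem 1 follows from textbook facts alone. It needs no intertwining operators, differential equations or tensor categories. In contrast to route 3, it also needs no prior construction of $D$, no formula for the right currents, and no computation of their operator products or level. Theorem 2 uses in addition only the defining description of $D$ in degrees $0$ and $1$. The existence of the right currents in $D$, which earlier proofs take as input, comes out as a consequence.

Some ingredients are old. Dividing by the largest submodule that misses the top degree is the usual device of highest weight theory. Vertex algebras with prescribed degrees $0$ and $1$ are built as quotients in [GMS1, §9] and [LY]. Lemma 3 is the standard Casimir argument at irrational level (compare [C]).

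## 2. Standard facts

We write $Y(v,z)=\sum v_nz^{-n-1}$ and denote the translation operator by $\partial$. *Graded* means $\mathbb N$-graded, with $v_n$ of degree $\deg v-n-1$. As in [Z], graded pieces may be infinite-dimensional. For the facts on vertex algebras below, see [LL, Chapter 3 and §6.2].

**Vertex algebras.** One has
$$[v_m,w_n]=\sum_{j\ge0}\binom mj(v_jw)_{m+n-j},\qquad [\partial,v_n]=(\partial v)_n=-nv_{n-1}.\tag{1}$$
A vertex algebra is spanned by monomials in the modes of any generating set, applied to $\mathbf 1$. A subspace stable under these modes and under $\partial$ is an ideal.

Let $\mathfrak l$ be a Lie algebra, of any dimension, with an invariant symmetric form $\kappa$. Its vacuum module $V^\kappa(\mathfrak l)\cong U(t^{-1}\mathfrak l[t^{-1}])$ is the universal vertex algebra generated by $\mathfrak l$ with the relations
$$[s_m,s'_n]=[s,s']_{m+n}+m\,\delta_{m+n,0}\,\kappa(s,s').$$

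**The Sugawara construction.** Let $\mathfrak d=\mathfrak g\oplus\bar{\mathfrak g}$ be the sum of two copies of $\mathfrak g$, with the form $\kappa=k(\,,)\oplus\bar k(\,,)$. Let $\hat{\mathfrak d}$ be the corresponding affine algebra. Throughout, $u$ runs over an orthonormal basis of $\mathfrak g$, and $e$ runs over the basis of $\mathfrak d$ consisting of all $u/\sqrt{\varkappa}$ and all $\bar u/\sqrt{-\varkappa}$.

The sum of the two Sugawara vectors is $\omega=\frac12\sum_e e_{-1}e$. On any $\mathbb N$-graded $\hat{\mathfrak d}$-module of level $\kappa$, the operators $L_n=\omega_{n+1}$ satisfy the Virasoro relations with central charge
$$\frac{k\dim\mathfrak g}{\varkappa}+\frac{\bar k\dim\mathfrak g}{-\varkappa}=2\dim\mathfrak g .$$
They satisfy $[L_m,x_n]=-nx_{m+n}$ for $x\in\mathfrak d$, and
$$L_{-1}=\sum_e\sum_{m\ge0}e_{-m-1}e_m,\qquad L_0=\tfrac12C+N,$$
where
$$C=\sum_e e_0^2,\qquad N=\sum_e\sum_{m>0}e_{-m}e_m .$$
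On the $\mathfrak d$-module $V_\mu\otimes V_\nu$ the operator $C$ is the scalar $(c_\mu-c_\nu)/\varkappa$, where $c_\mu=(\mu,\mu+2\rho)\in\mathbb Q$.

**The Peter–Weyl theorem.** Let $\mathfrak g$ and $\bar{\mathfrak g}$ act on $A$ by left-invariant and right-invariant vector fields:
$$(xa)(g)=\tfrac{d}{dt}\big|_{0}\,a(g\exp tx),\qquad(\bar xa)(g)=\tfrac{d}{dt}\big|_{0}\,a(\exp(-tx)g).$$
Then $A=\bigoplus_\lambda V_\lambda\otimes V_{\lambda^*}$. Hence $\mathbb V$ is the $\hat{\mathfrak d}$-module induced from $A$, graded so that $\mathbb V_0=A$.

Since $c_\lambda=c_{\lambda^*}$, the operator $C$ vanishes on $A$. Expanding $C(ab)=0$ by the Leibniz rule gives
$$\sum_e(ea)(eb)=0\qquad(a,b\in A).\tag{2}$$

## 3. Proof of Theorem 1

Call a graded vertex algebra $V$, equipped with a linear map $\mathfrak d\to V_1$, a **model** if the following conditions hold. We omit the map from the notation.

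* **(M1)** $V_0=A$ and $\mathbf 1=1$. For $a,b\in A$ and $x,y\in\mathfrak d$,
$$a_{-1}b=ab,\qquad x_0a=xa,\qquad x_0y=[x,y],\qquad x_1y=\kappa(x,y)\mathbf 1.$$
* **(M2)** $V$ is generated by $A$ and $\mathfrak d$.
* **(M3)** If $v\in V_1$ and $x_1v=a_0v=0$ for all $x\in\mathfrak d$ and $a\in A$, then $v=0$.

By (1), (M1) and the absence of negative degrees, a model is a $\hat{\mathfrak d}$-module of level $\kappa$ on which
$$[x_m,a_n]=(xa)_{m+n},\qquad[a_m,b_n]=0.\tag{3}$$
We show that a model exists, that every model is conformal, and that every model is $\mathbb V$.

**Lemma 1.** *There is a model $V$ in which every graded ideal $J$ with $J_0=0$ is zero.*

*Proof.* Form the Lie algebra $\mathfrak d\ltimes A$, with $A$ an abelian ideal, and extend $\kappa$ by zero. Let $W=V^\kappa(\mathfrak d\ltimes A)$. Give $\mathfrak d$ degree $1$ and $A$ degree $0$, so that $\deg x_n=-n$ and $\deg a_n=-n-1$. The relations are homogeneous, so $W$ is a graded vertex algebra, with $W_0=\operatorname{Sym}A$.

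Let $\pi:W\to A$ be the multiplication map $\operatorname{Sym}A\to A$ in degree zero, and zero in positive degrees. Then
$$\pi(x_0w)=x\,\pi(w),\qquad\pi(a_{-1}w)=a\,\pi(w).\tag{4}$$
Let $\mathcal U$ be the unital algebra of operators generated by all $x_n$ and $a_n$, and put
$$I=\{w\in W:\ \pi(Pw)=0\text{ for all }P\in\mathcal U\}.$$
This subspace is graded and $\mathcal U$-stable. It is also $\partial$-stable, because $\pi\partial=0$ and $[\partial,\mathcal U]\subset\mathcal U$. So $V=W/I$ is a graded vertex algebra, and it satisfies (M2).

Using the commutation relations, order each monomial $P$ so that the modes of positive degree stand on the left, those of degree zero in the middle, and those of negative degree on the right. The map $\pi$ kills the image of any mode of positive degree. By this and (4), membership in $I$ need only be tested on monomials in the modes of negative degree, including $P=1$. Therefore
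$$I_0=W_0\cap\ker\pi,\qquad I_1=\{w\in W_1:\ \pi(x_1w)=\pi(a_0w)=0\text{ for all }x,a\}.$$
The first equality gives (M1), and the second gives (M3).

Finally, let $J\subset V$ be a graded ideal with $J_0=0$. Its preimage in $W$ is $\mathcal U$-stable and killed by $\pi$, so it lies in $I$. ∎

**Lemma 2.** *In any model, $L_{-1}=\partial$ and $L_0$ is the degree operator. Thus $\omega$ is a conformal vector of central charge $2\dim\mathfrak g$.*

*Proof.* Let $a\in A$. We compare $L_{-1}a=\sum_e e_{-1}(ea)$ with $\partial a$. For $x\in\mathfrak d$ and $b\in A$,
$$
\begin{aligned}
x_1L_{-1}a&=[x_1,L_{-1}]a=x_0a=[x_1,\partial]a=x_1\partial a,\\
b_0L_{-1}a&=\sum_e[b_0,e_{-1}](ea)=-\sum_e(eb)(ea)=0,\\
b_0\,\partial a&=\partial\, b_0a=0 .
\end{aligned}
$$
The middle line uses (3) and (2). By (M3),
$$\partial a=L_{-1}a=\sum_e e_{-1}(ea).\tag{5}$$

Also $L_0a=\frac12Ca=0$. For $x\in\mathfrak d$, the relation $[L_m,x_{-1}]=x_{m-1}$ gives $L_{-1}x=\partial x$ and $L_0x=x$. So for every generator $s\in A\cup\mathfrak d$, formula (1) gives
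$$[L_{-1},s_n]=[\partial,s_n],\qquad[L_0,s_n]=(\deg s-n-1)\,s_n .$$
Since $L_{-1}\mathbf 1=L_0\mathbf 1=0$, the lemma follows from (M2). ∎

**Lemma 3.** *(a) A vector in $\mathbb V_n$, $n>0$, that is killed by all $x_m$ with $x\in\mathfrak d$ and $m>0$ is zero.*

*(b) For any model $V$, the $\hat{\mathfrak d}$-module map $\iota_V:\mathbb V\to V$ extending the identity of $A$ is bijective.*

*Proof.* Let $M$ be either $\mathbb V$ or $V$. In both cases $L_0$ is the degree operator: on $V$ by Lemma 2, and on $\mathbb V$ because $L_0A=0$ and $[L_0,x_n]=-nx_n$.

The $\mathfrak d$-module $M$ is locally finite. Indeed, its spanning monomials exhibit it as a sum of equivariant images of tensor products of copies of $\mathfrak d$ and $A$. Hence $M_n$ is a direct sum of modules $V_\mu\otimes V_\nu$. On such a summand, $N=L_0-\frac12C$ is the scalar
$$n-\frac{c_\mu-c_\nu}{2\varkappa}.$$
For $n>0$ this is nonzero, because $\varkappa\notin\mathbb Q$. So $N=\sum_e\sum_{m>0}e_{-m}e_m$ is bijective on $M_n$ for all $n>0$.

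Injectivity of $N$ on $\mathbb V_n$ gives (a). A nonzero homogeneous vector of least degree in $\ker\iota_V$ would contradict (a), so $\iota_V$ is injective.

Surjectivity of $N$ on $V_n$ gives $V_n=\sum_e\sum_{m>0}e_{-m}V_{n-m}$ for $n>0$. By induction on $n$, the map $\iota_V$ is surjective. ∎

Let $V$ be the model of Lemma 1. By Lemma 2 it is a vertex operator algebra of rank $2\dim\mathfrak g$ with conformal vector $\omega$. By Lemma 3 its underlying graded $\hat{\mathfrak d}$-module is $\mathbb V$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Let $T=A\otimes\mathfrak g$ and $\Omega$ be the vector fields and the $1$-forms on $G$. By its construction [GMS1, 1.11, 3.3, 9.11–9.14], $D$ is a graded vertex algebra generated by
$$D_0=A,\qquad D_1=T\oplus\Omega,$$
with $\mathbf 1=1$. For $a,b\in A$, $x,y\in\mathfrak g$, $\tau\in T$ and $\eta\in\Omega$, one has
$$
\begin{gathered}
a_{-1}b=ab,\qquad a_{-1}\partial b=a\,db,\qquad a_{-1}x=a\otimes x,\\
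x_0a=xa,\qquad x_0y=[x,y],\qquad x_1y=k(x,y)\mathbf 1,\\
a_0(\tau+\eta)=-\tau(a),\qquad x_1\eta=\eta(x).
\end{gathered}
$$
This is all we use about $D$. The first line shows that $A$ and $\mathfrak g$ generate $D$. The last line shows that
$$v\in D_1,\quad a_0v=x_1v=0\ \text{ for all }a\in A,\ x\in\mathfrak g\quad\Longrightarrow\quad v=0.\tag{6}$$

Let $V$ be the model of Lemma 1.

**Step 1: $A$ and $\mathfrak g$ generate $V$.** Let $V'$ be the subalgebra they generate. For $\eta\in\Omega$ put
$$R(\eta)=\sum_u\bar u_{-1}\,\eta(\bar u)\in V_1 .$$
By (5) and (3) respectively,
$$R(da)=\sum_u u_{-1}(ua)-\varkappa\,\partial a,\qquad R(b\,da)=b_{-1}R(da)+\sum_u(\bar ub)_{-2}(\bar ua).$$
The forms $b\,da$ span $\Omega$, so $R(\Omega)\subset V'$. The vector fields $\bar u$ form an $A$-basis of $T$, and $R$ sends the dual basis of $\Omega$ to the elements $\bar u\in V_1$. Thus $V'$ contains $\bar{\mathfrak g}$, and $V'=V$.

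**Step 2: a surjection $\phi:D\to V$.** By the universal property and Step 1, there are surjections of graded vertex algebras
$$D\xleftarrow{\ p\ }V^\kappa(\mathfrak g\ltimes A)\xrightarrow{\ q\ }V .$$
In degree zero both are the multiplication map $\operatorname{Sym}A\to A$. Hence $q(\ker p)$ is a graded ideal of $V$ that vanishes in degree zero. By Lemma 1 it is zero. So $q$ factors through a surjection $\phi:D\to V$, which is the identity on $A$ and on $\mathfrak g$.

**Step 3: $D$ is a model.** If $v\in D_1$ and $\phi(v)=0$, then $a_0v$ and $x_1v$ lie in $D_0\cap\ker\phi=0$, so $v=0$ by (6). Thus $\phi$ is bijective in degrees $0$ and $1$, and the map $\mathfrak d\to V_1$ lifts uniquely to $D_1$. The identities (M1) involve only degrees $0$ and $1$, so they hold in $D$. We have already noted (M2), and (M3) follows from (6).

By Lemma 2, $D$ is a vertex operator algebra with conformal vector $\omega$. The homomorphism $\phi$ is $\hat{\mathfrak d}$-linear, preserves $\omega$, and satisfies $\phi\circ\iota_D=\iota_V$. By Lemma 3, both $\iota_D$ and $\iota_V$ are bijective. So $\phi$ is an isomorphism, which proves Theorem 2. ∎

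## 5. Agreement with the structures in [Z]

The proofs are complete. This section checks that the structures obtained above coincide with those that [Z] defines by formulas.

**Right currents.** By (6), $\bar x$ is the only element of $D_1$ with $a_0\bar x=-\bar xa$ and $y_1\bar x=0$ for all $a\in A$ and $y\in\mathfrak g$. The right currents of [AG, GMS2, Z] lift the right-invariant vector fields and commute with the left currents. They therefore equal ours.

**Conformal vector.** The vector $\omega$ is the only conformal vector satisfying $[L_m,x_n]=-nx_{m+n}$ for all $x\in\mathfrak d$. Indeed, the difference of two such vectors is killed by all $x_m$ with $m>0$, so it vanishes by Lemma 3(a).

**Vertex operators.** Decompose $V_\lambda\otimes V_\mu$ into simple modules, with projections $p_i$ and inclusions $q_i$. In [Z] the vertex operators are defined by
$$Y'(v\otimes v',z)(w\otimes w')=\sum_i\Phi^{p_i}(v,z)w\otimes\Psi^{q_i^*}(v',z)w',$$
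where $\Phi^f$ and $\Psi^f$ denote the intertwining operators of levels $k$ and $\bar k$ with top component $f$.

The conformal weights $\pm c_\lambda/2\varkappa$ of the two factors cancel. So for $a,b\in A$, the series $Y'(a,z)b$ is a power series whose $z^n$-coefficient lies in $\mathbb V_n$. Its constant term is the product $ab$ of matrix coefficients, because $\sum_iq_ip_i=1$. By the Jacobi identity for vertex operators and for intertwining operators, the difference $Z=Y-Y'$ satisfies
$$[x_m,Z(a,z)]=z^mZ(xa,z),\qquad Z(x_{-j-1}v,z)=\tfrac1{j!}:\!\big(\partial_z^{\,j}Y(x,z)\big)Z(v,z)\!:\tag{7}$$
for $x\in\mathfrak d$, $a\in A$, $v\in\mathbb V$ and $j\ge0$.

Suppose that some $Z(a,z)b$ with $a,b\in A$ has a nonzero $z^n$-coefficient, and choose $a,b,n$ with $n$ least. Then $n>0$. By the first identity in (7), this coefficient is killed by all $x_m$ with $m>0$, contradicting Lemma 3(a). Hence $Z(a,z)A=0$ for all $a$. Since $A$ generates $\mathbb V$ under the negative modes of $\mathfrak d$, the first identity now gives $Z(a,z)=0$, and the second gives $Z=0$. Thus $Y=Y'$.

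**Remarks.**

1. Irrationality of $\varkappa$ enters Sections 3 and 4 only through Lemma 3. Lemmas 1 and 2 and Steps 1–3 therefore produce the commuting currents of level $\bar k$ in $D$, and the conformal vector, for every $k\ne-h^\vee$.
2. If $G$ is not simply connected, the same proof applies with $P^+$ replaced by the set of dominant weights of $G$.
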